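# Which periodic gap conditions have Andrews–Gordon type generating functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider partitions whose consecutive parts differ by at least $k$, and by more than $k$ when the smaller part lies in a periodic set $S$. Uncu found finite double sums for these partitions in the Göllnitz–Gordon case. We extend his identities to all $(k,S)$ with $S+k=S$, and prove that this range is exact. If $S+k\ne S$, the two-variable generating function is not an Andrews–Gordon type series with any number of summation variables, nor a finite linear combination of such series. This disproves Andrews's conjecture on linked partition ideals.

## 1. Introduction

Fix integers $k\ge0$ and $l\ge1$, and a periodic set $S\subseteq\mathbb Z$ with minimal period $M$ and indicator function $\chi$. Let $\mathcal G(k,S,l)$ be the set of partitions $l\le\lambda_1\le\lambda_2\le\cdots$ with
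$$\lambda_{i+1}-\lambda_i\ge k+\chi(\lambda_i).$$
Put $F(x,q)=\sum_{\lambda\in\mathcal G(k,S,l)}x^{\#\lambda}q^{|\lambda|}$. Let $F^{\le N}$ be the same sum restricted to partitions with all parts at most $N$.

The case $S=\emptyset$ gives the uniform gap conditions, including those of Euler and Rogers–Ramanujan. The pairs $(k,S)=(2,2\mathbb Z)$, $(2,1+2\mathbb Z)$ and $(3,3\mathbb Z)$ give the Göllnitz–Gordon, little Göllnitz and Schur conditions.

### Previous results

The main theorem of Uncu [U1, Theorem 1.1] is the identity
$$\sum_{m,n\ge0}q^{\frac{3m^2+m}2+2mn+n^2}{2N-2m-2n+2\brack m}_q{N-m-n+1+\lfloor \frac n2\rfloor\brack\lfloor \frac n2\rfloor}_{q^4}=\sum_{m,n\ge0}q^{m^2+n^2}{N-m+1\brack n}_{q^2}{n\brack m}_{q^2},\tag{1}$$
together with a companion. Both sides equal $F^{\le 2N+1}(1,q)$ for $\mathcal G(2,2\mathbb Z,1)$, and the companion is the case $l=3$. The right side is due to Berkovich, McCoy and Orrick [BMO].

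Uncu also treated the uniform and little Göllnitz cases [U1], and later Schur's case [U2]. Related infinite series were found by Andrews, Bringmann and Mahlburg [ABM] and by Kurşungöz [K]. Bounded forms of the theorems of Schur and Göllnitz were found by Alladi and Berkovich [AB]. In all these classical examples $M$ divides $k$.

Such formulas were expected to exist much more generally. Write $\mathbb N=\{0,1,2,\dots\}$. An **AG sum** is a series
$$\sum_{n\in\mathbb N^r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}\,q^{Q(n)}\,x^{\ell\cdot n}}{(q^{B_1};q^{A_1})_{n_1}\cdots(q^{B_r};q^{A_r})_{n_r}}.\tag{2}$$
Here $\epsilon_i=\pm1$, $\ell\in\mathbb Z^r$, the $A_i\ge1$ and $B_i$ are integers such that no denominator vanishes, and $Q$ is an integer-valued polynomial of degree at most two. We assume only formal convergence: for all $j$ and $c$, finitely many $n$ satisfy $\ell\cdot n=j$ and $Q(n)\le c$. In particular, $Q$ may be indefinite and the $\ell_i$ may be zero or negative.

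Andrews conjectured that the two-variable generating function of every linked partition ideal has the form (2); see Chern and Li [CL, Conjecture 1.1]. This has been verified for many particular ideals, for example in [CL, C, L]. I know of no earlier counterexample.

### New results

Our first theorem extends (1) to every modulus, every set of residues and every bound, and it records the number of parts. We use the convention ${-1\brack0}=1$.

**Theorem 1.** *Suppose $M\mid k$ and $N\ge l-k$. Put*
$$R=\{0\le a<M: l+a\notin S\},\qquad L_j=N-l-k(j-1),\qquad c_{a,j}=\lfloor (L_j-a)/M\rfloor .$$
*Then*
$$F^{\le N}=\sum x^jq^{lj+k\binom j2+\binom{m+1}2+2\sum_{a\in R} ap_a}{L_j\brack m}_q\prod_{a\in R}{c_{a,j}+p_a\brack p_a}_{q^{2M}}\tag{3}$$
*and*
$$F^{\le N}=\sum x^jq^{lj+k\binom j2+\sum_a an_a}\prod_{a\in R}{c_{a,j}+n_a\brack n_a}_{q^M}\prod_{a\notin R}q^{M\binom{n_a}2}{c_{a,j}+1\brack n_a}_{q^M}.\tag{4}$$
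*The sum (3) is over $e\in\{0,1\}$, $m\ge0$ and $p_a\ge0$ $(a\in R)$, with $j=e+m+2\sum p_a$. The sum (4) is over $n_0,\dots,n_{M-1}\ge0$, with $j=\sum n_a$. Both are restricted to $L_j\ge0$.*

Theorem 1 follows from the classical staircase argument. The main result of this paper is its converse.

Say that a series is **of AG type** if it is a finite linear combination of AG sums with coefficients in $\mathbb Q(q,x)$, the equality being read after clearing denominators.

**Theorem 2.** *For every $k$, $S$ and $l$, the following are equivalent.*

*(a) $M\mid k$, that is, $S+k=S$.*

*(b) $F$ is a single AG sum with all $\epsilon_i=1$ and $B_i=A_i$.*

*(c) $F$ is of AG type.*

So when $M\nmid k$ there is no formula of Uncu's kind, even in the limit $N\to\infty$. The theorem concerns the two-variable function and makes no claim about $F(1,q)$ alone.

**Corollary 3.** *Andrews's conjecture is false. Every $\mathcal G(k,S,1)$ with $S+k\ne S$ is a counterexample.*

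The main tool is a general obstruction. For nowhere vanishing holomorphic functions $f,g$ on a Riemann surface, put
$$\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f .$$
This 1-form is closed, antisymmetric and bimultiplicative. Moreover $\eta(u,1-u)=dD(u)$, where $D$ is the single-valued Bloch–Wigner dilogarithm [Z].

**Theorem 4.** *Let $F\in1+x\mathbb Q((q))[[x]]$ be any series of AG type. Suppose that, for some $M\ge1$,*
$$Y(x,q)=F(q^Mx,q)/F(x,q)\in\mathbb Z[q][[x]].$$
*Then $y(x)=Y(x,1)$ is algebraic, and $\eta(x,y)$ is exact on the Riemann surface of $y$ with the zeros and poles of $x$ and $y$ removed.*

Exactness of $\eta$ is part of the quantizability criterion of Gukov and Sułkowski [GS], which Noshchenko [N] studied for Nahm sums. The difficulty here is that (2) may have arbitrary cancellation and degenerate saddle-point equations. We handle this by reducing at roots of unity. A similar link between roots of unity and Bethe equations appears in [KS].

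**The simplest counterexample.** Take $k=l=1$ and $S=1+2\mathbb Z$. The partitions have at most one part from each pair $\{2i-1,2i\}$, so
$$F=\prod_{i\ge1}\bigl(1+xq^{2i-1}+xq^{2i}\bigr),\qquad y=\frac1{1+2x}.$$
The integral of $\eta(x,y)$ around $x=-1/2$ is $2\pi\log2\neq0$. By Theorem 4, $F$ is not of AG type.

## 2. Proof of Theorem 1

For a partition with $j$ parts, put $\mu_i=\lambda_i-l-k(i-1)$. Since $S+k=S$, the conditions on $\lambda$ become $0\le\mu_1\le\dots\le\mu_j\le L_j$, where a value $v$ may be repeated only if $l+v\notin S$.

Hence the coefficient of $x^j$ in $F^{\le N}$ is zero if $L_j<0$. Otherwise it is $q^{lj+k\binom j2}$ times the coefficient of $z^j$ in
$$\frac{\prod_{a\notin R}(-zq^a;q^M)_{c_{a,j}+1}}{\prod_{a\in R}(zq^a;q^M)_{c_{a,j}+1}}=\frac{(1+z)(-zq;q)_{L_j}}{\prod_{a\in R}(z^2q^{2a};q^{2M})_{c_{a,j}+1}} .$$
Expanding by the $q$-binomial theorem, the left side gives (4) and the right side gives (3). ∎

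To recover (1), take $k=M=2$, $S=2\mathbb Z$, $l=x=1$ and the bound $2N+1$. With $n=e+2p_0$, the sum (3) is the left side of (1). The summand of (4) is
$$q^{j^2+n_1^2}{N+1-n_1\brack n_0}_{q^2}{N+1-j\brack n_1}_{q^2}=q^{j^2+n_1^2}{N+1-n_1\brack j}_{q^2}{j\brack n_1}_{q^2},$$
which gives the right side. Taking $l=3$ gives the companion identity.

Letting $N\to\infty$ in (4) proves (a)⇒(b) in Theorem 2. The implication (b)⇒(c) is trivial.

## 3. Proof of Theorem 4

Let $K=\mathbb Q(q,x)$, and let $\sigma$ be the substitution $x\mapsto q^Mx$. In §§3.1–3.3 we fix one AG sum $\sum a_n$, where $a_n\in K$ is the summand of (2).

### 3.1. A deformation

Put $H=\sum_n a_nt^n\in K[[t_1,\dots,t_r]]$, and let $\tau_i$ be the substitution $t_i\mapsto qt_i$. Then $\sigma H=\tau^{M\ell}H$.

Write $Q(n+e_i)-Q(n)=\gamma_i+b_i\cdot n$, where $e_i$ is the $i$th unit vector. The matrix $(b_{ij})$ is integral and symmetric. Define the operators
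$$U_i=q^{B_i-A_i}\tau_i^{A_i},\qquad Z_i=\epsilon_iq^{\gamma_i}x^{\ell_i}t_i\tau^{b_i},$$
so that $U_iZ_i=q^{A_i}Z_iU_i$. The ratio $a_{n+e_i}/a_n$ shows that $(1-U_i-Z_i)H$ contains only terms with $n_i=0$. Hence
$$(1-\tau_i)(1-U_i-Z_i)H=0.\tag{5}$$

**Lemma 5.** *The $K(t)$-span $V$ of the series $\tau^uH$, $u\in\mathbb Z^r$, is finite-dimensional.*

*Proof.* We use the standard counting argument; compare [WZ]. Consider the series $t^v\tau^uH$ with $0\le v_i\le N$ and $|u_i|\le N$. The coefficient of $t^n$ is $q^{u\cdot(n-v)}a_{n-v}$ if $n\ge v$, and zero otherwise.

Split $\mathbb N^r$ into cells in which each coordinate is either fixed and less than $N$, or free and at least $N$. There are $O(N^{r-f})$ cells with $f$ free coordinates. On each of them, the coefficient is $a_n$ times a Laurent polynomial over $K$ of degree $O(N)$ in the $f$ free quantities $q^{n_i}$. So these series span a $K$-space of dimension $O(N^r)$.

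If $d$ of the $\tau^uH$ are independent over $K(t)$, that dimension is at least $d(N+1)^r$ for large $N$. Hence $d$ is bounded. ∎

Let $G$ be a column of series $\tau^uH$, with $u\in\mathbb N^r$, forming a basis of $V$. There are matrices $\mathsf A$, $\mathsf B_i^\pm$ and a row $\mathsf c$ over $K(t)$ with
$$\sigma G=\mathsf AG,\qquad \tau_i^{\pm1}G=\mathsf B_i^\pm G,\qquad H=\mathsf cG.\tag{6}$$
Replacing $G$ by $\tau^vG$ replaces $\mathsf A(t)$ by $\mathsf A(q^vt)$. The points $q^v$, $v\in\mathbb N^r$, are Zariski dense over $K$. We may therefore assume that $\mathsf A$ has a denominator $\delta_0\in\mathbb Q[q,x,t]$ that does not vanish identically at $t=(1,\dots,1)$.

Let $\delta\in\mathbb Q[q,x,t]$ be a common denominator of all the coefficients in (6).

### 3.2. The classical curve

Consider the equations
$$(1-z_i)\bigl(1-z_i^{A_i}-\epsilon_iX^{\ell_i}T_iz^{b_i}\bigr)=0\qquad(1\le i\le r)\tag{7}$$
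in nonzero variables $X,T_i,z_i$. For each $i$, either $z_i=1$ or $T_i$ is determined by $X$ and $z$. So the solution set has dimension at most $r+1$. It follows that there are only finitely many solutions $z$ when $(X,T)$ lies off the zero set of some nonzero polynomial $\delta_1(X,T)$.

Choose $m\in\mathbb N^r$ so that the substitution $t=T=s^m=(s^{m_1},\dots,s^{m_r})$ sends distinct $t$-monomials of $\delta$ to distinct powers of $s$, and likewise for the $T$-monomials of $\delta_1$. With $T=s^m$, the system (7) has finitely many solutions over $\overline{\mathbb Q(X,s)}$.

Choose $\Psi\in\mathbb Z[X,W,s]$, not divisible by $s-1$, whose roots in $W$ are exactly the values of $z^{M\ell}$ at these solutions. Put
$$\Psi_0(X,W)=\Psi(X,W,1)\ne0 .$$

**Lemma 6.** *If $y\ne0$ is an algebraic function with $\Psi_0(X,y)=0$, then $\eta(X,y)$ is exact.*

*Proof.* Off the zero set of some nonzero polynomial $\delta_2(X,s)$, the solutions of (7) with $T=s^m$ form a finite unramified covering, say of degree $d$, and the roots of $\Psi$ are the values $z^{M\ell}$. Write $\delta_2=(s-1)^e\delta_3$ with $\delta_3(X,1)\not\equiv0$.

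First fix $s$ with $|s|=1$, and take a connected component of the covering over this value of $s$. Let $I$ be the set of $i$ for which $z_i\not\equiv1$ on it. For $i\in I$ the second factor in (7) vanishes identically. Since $\epsilon_iT_i$ is a constant of modulus one,
$$\eta(1-z_i^{A_i},z_i)=\ell_i\,\eta(X,z_i)+\sum_{j\in I}b_{ij}\,\eta(z_j,z_i).$$
Sum over $i\in I$. The double sum vanishes because $(b_{ij})$ is symmetric. Hence
$$\eta(X,z^{M\ell})=-M\sum_{i\in I}A_i^{-1}\,dD(z_i^{A_i}),\tag{8}$$
which is exact.

Now let $\Gamma$ be a loop on the punctured Riemann surface of $y$. Since $\eta$ is closed, we may perturb $\Gamma$ so that $X(\Gamma)$ avoids any given finite set. So we may assume that $\delta_3(X,1)\ne0$ along $\Gamma$, that $\Psi_0(X,\cdot)\not\equiv0$ there, and that $y$ stays apart from the other roots of $\Psi_0(X,\cdot)$.

Let $s\neq1$ tend to $1$ on the unit circle. Then $X(\Gamma)\times\{s\}$ avoids the zeros of $\delta_2$. Fix a small radius. By Rouché's theorem, for $s$ near $1$ and at every point of $\Gamma$, the disc of that radius about $y$ contains a root of $\Psi(X,\cdot,s)$ and has none on its boundary.

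Choose such a root $z^{M\ell}$ at the base point, and continue $z$ along $\Gamma$ traversed $d!$ times. This gives a closed loop. Along it $z^{M\ell}=ye^\varphi$, where $\varphi$ is single-valued and tends to $0$ uniformly as $s\to1$. By (8) and integration by parts,
$$d!\oint_\Gamma\eta(X,y)=-\oint\eta(X,e^\varphi)=\oint\bigl(\operatorname{Im}\varphi\;d\log|X|+\operatorname{Re}\varphi\;d\arg X\bigr)\longrightarrow0 .$$
So every period vanishes. ∎

### 3.3. Roots of unity

Let $p$ be a prime, $\zeta$ a primitive $p$th root of unity, and $\Phi=\Phi_p(q)$ the cyclotomic polynomial. Put
$$\mathsf C_p(x,t)=\bigl(\sigma^{p-1}(\mathsf A)\cdots\sigma(\mathsf A)\,\mathsf A\bigr)\big|_{q=\zeta}.$$

**Lemma 7.** *For all large $p$, the matrix $\Psi_0(x^p,\mathsf C_p(x,1))$ is defined and nilpotent.*

*Proof.* Take $p$ odd and prime to all $A_i$, with $\delta(\zeta,x,t)\ne0$ and $\delta_0(\zeta,x,1)\ne0$. Let $\mathcal R$ be the localization of $\mathbb Q[q,x,t]$ at the prime ideal $(\Phi)$. The free $\mathcal R$-module with basis $G$ contains $H$ and is stable under $\sigma$ and the $\tau_i^{\pm1}$. Let $\bar V$ be its reduction modulo $\Phi$.

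On $\bar V$, the operators $\sigma^p$ and $\tau_i^p$ are $\mathbb Q(\zeta)(x,t)$-linear and commute with every $\tau_j$. Also $\sigma^p=\tau^{pM\ell}$, since these linear maps agree on the basis.

The $q$-binomial theorem at the primitive root $\zeta^{A_i}$ gives, on $\bar V$,
$$(U_i+Z_i)^p=U_i^p+Z_i^p=\tau_i^{pA_i}+\epsilon_ix^{p\ell_i}t_i^p\tau^{pb_i}.$$
Multiply (5) on the left first by $\sum_{j<p}\tau_i^j$ and then by $\sum_{j<p}(U_i+Z_i)^j$. Since $1-\tau_i^p$ commutes with $U_i$ and $Z_i$ on $\bar V$, the operator
$$(1-\tau_i^p)\bigl(1-\tau_i^{pA_i}-\epsilon_ix^{p\ell_i}t_i^p\tau^{pb_i}\bigr)$$
kills the class of $H$. It commutes with all $\tau^u$, so it kills the basis and is zero on $\bar V$.

Thus the matrices $\mathsf T_i$ of the $\tau_i^p$ are invertible, commute, and satisfy (7) with $(X,T)=(x^p,t^p)$. Moreover $\mathsf C_p=\mathsf T^{M\ell}$.

The denominators of $\mathsf C_p$ and $\mathsf T_i^{\pm1}$ divide products of polynomials $\delta(\zeta,\zeta^jx,\zeta^ut)$. By the choice of $m$, these remain nonzero at $t=s^m$. Make this substitution and triangularize the $\mathsf T_i$ simultaneously. Every eigenvalue of $\mathsf C_p(x,s^m)$ is then a root of $\Psi(x^p,\cdot,s^p)$. Therefore
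$$\Psi\bigl(x^p,\mathsf C_p(x,s^m),s^p\bigr)^{\dim V}=0 .$$
Since $\delta_0(\zeta,x,1)\ne0$, we may set $s=1$. ∎

### 3.4. Removing the deformation

Let $\mathcal E$ be the $\mathbb Q(q)[x^{\pm1}]$-module of all series $\sum_{j\in\mathbb Z}f_jx^j$ with $f_j\in\mathbb Q((q))$. Let $\mathcal M=K\otimes\mathcal E$ be its localization. The field $\mathbb Q((q))((x))$ is torsion-free, so it embeds in $\mathcal M$.

Substitute $t=(1+\varepsilon)^m$. By the convergence assumption on (2), each $\tau^uH$ with $u\in\mathbb N^r$ becomes an element of $\mathcal E[[\varepsilon]]$. The substitution commutes with $\sigma$ and with multiplication by polynomials. Hence $\sigma G=\mathsf AG$ and $H=\mathsf cG$ hold in $\mathcal M((\varepsilon))$.

Write $G=\sum_{i\ge0} G_i\varepsilon^i$. The matrix $\mathsf A$ is regular at $\varepsilon=0$, while $\mathsf c$ has a pole of at most some finite order $e$. Our AG sum is the constant term of $\mathsf cG$, so it is a $K$-linear combination of the entries of $G_0,\dots,G_e$. On the column obtained by stacking $G_0,\dots,G_e$, the operator $\sigma$ acts by a block triangular matrix with diagonal blocks $\mathsf A|_{t=1}$.

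Do this for each AG sum occurring in $F$, and stack all the columns into one column $\mathbf G$. Then
$$F=\mathbf c\,\mathbf G,\qquad \sigma\mathbf G=\mathbf A\mathbf G,$$
with $\mathbf c$ and $\mathbf A$ over $K$ and $\mathbf A$ block triangular. Let $\Psi_*$ be the product of the corresponding polynomials $\Psi_0$.

Let $\mathcal O$ be the localization of $\mathbb Q[q,x]$ at $(\Phi)$. For large $p$, the entries of $\mathbf c$ and $\mathbf A$ lie in $\mathcal O$. Let $\Lambda$ be the $\mathcal O$-span of the entries of $\mathbf G$. It is finitely generated and $\sigma$-stable, and it contains $\Lambda_F=\sum_{j\ge0}\mathcal O\,\sigma^jF$.

Put $\Theta=\Psi_*(x^p,\sigma^p)$, with the powers of $x$ written on the left. By Lemma 7, $\Theta$ is nilpotent on $\Lambda/\Phi\Lambda$. By the Artin–Rees lemma, $\Lambda_F\cap\Phi^h\Lambda\subseteq\Phi\Lambda_F$ for some $h$. Since $\Theta$ preserves $\Lambda_F$ and commutes with $\Phi$,
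$$\Theta^NF\in\Phi\Lambda_F\quad\text{for some }N.\tag{9}$$

Each ratio $\sigma^jF/F$ lies in $\mathbb Z[q][[x]]$. So $\rho(f)=(f/F)|_{q=\zeta}$ defines a map $\Lambda_F\to\mathbb Q(\zeta)((x))$ that kills $\Phi\Lambda_F$. It satisfies
$$\rho(\sigma^pf)=y_p\,\rho(f),\qquad y_p=\prod_{j=0}^{p-1}Y(\zeta^{Mj}x,\zeta)\in\mathbb Z[\zeta][[x]].$$
Applying $\rho$ to (9) gives $\Psi_*(x^p,y_p)=0$.

Modulo $1-\zeta$ we have $y_p\equiv y(x)^p\equiv y(x^p)$. Hence the integer power series $\Psi_*(x,y(x))$ vanishes modulo every large prime, and so it is zero. Thus $y$ is a root of one of the polynomials $\Psi_0$, and Lemma 6 completes the proof of Theorem 4. ∎

*Remark.* Allowing rational exponents of $q$ in (2) changes nothing. Replace $q$ by a power $q^d$ and $M$ by $dM$; the series $y$ stays the same.

## 4. Proof of Theorem 2, (c)⇒(a)

Let $F$ be the generating function of $\mathcal G(k,S,l)$, and assume it is of AG type. We may suppose $k\ge1$. Write $\chi_n=\chi(n)$ and $g(n)=n+k+\chi_n$. The function $g$ is nondecreasing. Put
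$$\nu_0=\sum_{n\bmod M}\chi_n,\qquad \nu=\sum_{n\bmod M}\chi_n(1-\chi_{n+k}).$$
We must show that $\nu=0$.

### 4.1. The series $y$

Let $F_n$ be the generating function of $\mathcal G(k,S,n)$. Then $F_n=F_{n+1}+xq^nF_{g(n)}$ and $F_{n+M}(x,q)=F_n(q^Mx,q)$. The ratios $R_n=F_{n+1}/F_n$ satisfy
$$R_n=1-xq^n\prod_{n\le j<g(n)}R_j .$$
Induction on the degree in $x$ gives $R_n\in1+x\mathbb Z[q][[x]]$. So Theorem 4 applies to $F=F_l$, and $\eta(x,y)$ is exact.

The series $r_n=R_n|_{q=1}$ are $M$-periodic in $n$, and
$$1-r_n=x\prod_{n\le j<g(n)}r_j,\qquad y=\prod_{n\bmod M}r_n.\tag{10}$$

**Lemma 8.** *In the formal variable $z=xy^{k/M}$,*
$$-\log y=Mz+\Bigl(\frac M2-\nu_0\Bigr)z^2+\Bigl(\frac M3-\nu\Bigr)z^3+O(z^4).$$

*Proof.* Let $\rho_n=-\log r_n$, and let $\bar\rho$ be its mean over a period. Equation (10) becomes
$$1-e^{-\rho_n}=ze^{E_n},\qquad E_n=k\bar\rho-\sum_{j=n}^{n+k-1}\rho_j-\chi_n\rho_{n+k}.$$
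Hence $\rho_n=z+O(z^2)$, and $E_n=-\chi_nz+e_nz^2+O(z^3)$ for some numbers $e_n$. Expanding $\rho_n=-\log(1-ze^{E_n})$ gives
$$\rho_n=z+(\tfrac12-\chi_n)z^2+(e_n-\tfrac12\chi_n+\tfrac13)z^3+O(z^4).$$
Over a period, $\sum E_n=-\sum\chi_n\rho_{n+k}$. So $\sum e_n=-\sum\chi_n(\frac12-\chi_{n+k})$. Summing the $\rho_n$ proves the lemma. ∎

### 4.2. The curve of $y$ is a Harnack curve

Let $P(x,w)$ be the determinant of the operator
$$(f_n)\longmapsto(f_n-f_{n+1}-xf_{g(n)})$$
on the $M$-dimensional space of sequences with $f_{n+M}=wf_n$. By (10), a sequence with $f_{n+1}=r_nf_n$ lies in the kernel when $w=y$. So $P(x,y)=0$.

We have $P(0,w)=1-w$, and $y$ is not constant. Hence the Newton polygon $\Delta$ of $P$ has positive area.

In a term $x^jw^m$ of the determinant, $j$ rows shift the index by $k$ or $k+1$, and the other rows shift it by $0$ or $1$. The total shift is $mM$. Therefore
$$\Delta\subseteq\{(j,m):\ j\ge0,\ \ 0\le m-kj/M\le1\}.\tag{11}$$
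The whole base of this half-strip, from $(0,0)$ to $(0,1)$, is an edge of $\Delta$.

Next we realize $P$ by a dimer model. Place black vertices $\bullet_{n,t}$ at $(n,t)$ and white vertices $\circ_{n,t}$ at $(n+\frac12,t)$, for $n,t\in\mathbb Z$. Join $\circ_{n,t}$ by straight edges to $\bullet_{n,t}$, $\bullet_{n+1,t}$ and $\bullet_{g(n),t+1}$, with signs $+$, $-$ and $-$ respectively.

The graph is planar because $g$ is nondecreasing. The face between the upward edges at $\circ_{n,t}$ and $\circ_{n+1,t}$ has $4+2d$ edges, where $d=g(n+1)-g(n)$. The product of its signs is $(-1)^{d+1}$, which is Kasteleyn's condition. So $P$ is the characteristic polynomial of the dimer model on this graph, with unit weights and periods $(M,0)$ and $(0,1)$.

We use the following published results. Kenyon, Okounkov and Sheffield [KOS, §5] proved that the characteristic polynomial of a periodic planar bipartite dimer model with positive weights defines a possibly singular Harnack curve; see also [KO]. Let $C$ be the compact normalization of the curve. Let $C^\circ$ be $C$ without the zeros and poles of the coordinates $x,y$. By [MR, Theorem 1 and §§2, 4, 5], summarized in [O, §§2–3], such a curve has these properties.

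* **(H1)** $P$ is irreducible over $\mathbb C$.
* **(H2)** The map $\operatorname{Log}=(\log|x|,\log|y|)$ identifies the quotient of $C^\circ$ by complex conjugation with the amoeba $\mathcal A=\operatorname{Log}(C^\circ)$. The real points of $C^\circ$ correspond exactly to $\partial\mathcal A$.
* **(H3)** The points of $C\setminus C^\circ$ lie on one component of $C(\mathbb R)$. Their vectors $(\operatorname{ord}x,\operatorname{ord}y)$ are inward normals to edges of $\Delta$. They occur along this component in the cyclic order of the edges, and points belonging to the same edge are consecutive.

By (H1), $C$ is the Riemann surface of $y$.

### 4.3. The curve is rational

Write $\eta(x,y)=d\mathcal D$ on $C^\circ$. Conjugation changes the sign of $\eta$, so we can normalize $\mathcal D$ to be odd under conjugation. Then $\mathcal D$ vanishes at all real points.

Suppose $\mathbb R^2\setminus\mathcal A$ has a bounded component $\Omega$. The amoeba is the closure of its interior, and it goes to infinity in only finitely many directions. So some ray $\{\lambda(a,b):\lambda>0\}$ meets $\Omega$, later meets the interior of $\mathcal A$, and eventually leaves $\mathcal A$. This ray contains a compact segment $J$ whose endpoints lie in $\partial\mathcal A$ and whose other points are interior to $\mathcal A$. By (H2), $J$ lifts to a path in $C^\circ$ joining two real points.

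Put $\omega=a\,d\log y-b\,d\log x$. Along the path, $\operatorname{Re}\omega=0$ and $\eta=\lambda\operatorname{Im}\omega$.

The form $\omega$ has no zero in the interior of the path. At a zero, the level set $a\log|y|=b\log|x|$ would have at least four half-branches. But this level set is the preimage of a line under $\operatorname{Log}$, which is a local homeomorphism there.

So $\mathcal D$ is strictly monotone along the path, yet it vanishes at both ends. This contradiction shows that $\mathbb R^2\setminus\mathcal A$ has no bounded component. The interior of $\mathcal A$ is therefore simply connected. By (H2) and (H3), the quotient of $C$ by conjugation is a closed disc, so $C$ has genus zero.

The point $o=(0,1)$ is a smooth rational point of $P=0$, and $x$ is a local coordinate there. Hence $\mathbb Q(x,y)=\mathbb Q(s)$ for a function $s=x^{-1}+c+O(x)$. By (H3),
$$x=\prod_{i=1}^h(s-a_i)^{\alpha_i},\qquad y=\prod_{i=1}^h(s-a_i)^{\beta_i},\tag{12}$$
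with real $a_1<\dots<a_h$. The vectors $v_i=(\alpha_i,\beta_i)$ are nonzero and integral, and $\sum v_i=(-1,0)$.

Since $P(0,w)=1-w$, the only point belonging to the base edge of $\Delta$ is $o$, where $s=\infty$. By (11), the inward normals of all other edges satisfy
$$\alpha_i+k\beta_i/M\le0.\tag{13}$$
By (H3), the vectors $v_1,\dots,v_h$ turn monotonically inside this closed half-plane. Thus the integers
$$\omega_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$$
are either all nonnegative for $i<j$, or all nonpositive for $i<j$. The $v_i$ are not all parallel, since otherwise every $\beta_i$ would vanish and $y$ would be constant.

Finally, the integral of $\eta$ around each $a_i$ is zero. This says that
$$\sum_{j\ne i}\omega_{ij}\log|a_i-a_j|=0\qquad(1\le i\le h).\tag{14}$$

### 4.4. Integrality

**Lemma 9.** *The vectors $v_i$ have distinct directions, and all differences $a_i-a_j$ are integers.*

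*Proof.* Suppose $v_i$ and $v_{i+1}$ have the same direction. By (14), the function
$$s\longmapsto\sum_{j\ne i,i+1}\omega_{ij}\log|s-a_j|$$
vanishes at both $a_i$ and $a_{i+1}$. Between these points, the terms $\omega_{ij}/(s-a_j)$ of its derivative all have the same weak sign and are not all zero. This contradicts Rolle's theorem, so the directions are distinct.

Since $x,y\in\mathbb Q(s)$, Galois conjugation permutes the $a_i$ and preserves the attached vectors. Hence each $a_i$ is rational.

Fix a prime $p$. The series
$$u_i(x)=x(s-a_i)=1+(c-a_i)x+\cdots$$
is a rational function of $x$ and $y$, so it is a quotient of two elements of $\mathbb Z[[x]]$. It is therefore meromorphic on the open unit disc of $\mathbb C_p$.

At any $x_0\ne0$ in this disc, both $x_0$ and $y(x_0)$ are finite and nonzero, because $y\in1+x\mathbb Z[[x]]$. By (12), $s(x_0)\notin\{a_1,\dots,a_h,\infty\}$. So $u_i$ has no zero or pole in the disc.

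By Weierstrass preparation, $u_i$ is a constant times a unit of $\mathbb Z_p[[x]]$. As $u_i(0)=1$, we get $c-a_i\in\mathbb Z_p$. This holds for every $p$, so $c-a_i\in\mathbb Z$. ∎

### 4.5. Conclusion

Take $i=1$ in (14). By Lemma 9, all its terms have the same weak sign, so each is zero. Thus, for every $j>1$, either $a_j=a_1+1$ or $v_j$ is opposite in direction to $v_1$. The second alternative can occur only for $j=h$. Since the $v_i$ are not all parallel, it follows that $h\in\{2,3\}$ and $a_2=a_1+1$.

**Case $h=3$.** The vectors $v_1$ and $v_3$ have opposite directions. Equation (14) with $i=3$ then gives $a_3=a_2+1$. Also, equality holds in (13) for $i=1$ and $i=3$. So (12) becomes
$$z=xy^{k/M}=\frac1{s-a_2},\qquad y=(1+z)^{\beta_1}(1-z)^{\beta_3}.$$
The coefficient of $z^3$ in $\log y$ is therefore one third of the coefficient of $z$. By Lemma 8, $\nu=0$.

**Case $h=2$.** Put $r=(s-a_2)/(s-a_1)$ and $\kappa=-\alpha_2\in\mathbb Z$. Then (12) gives $1-r=xr^\kappa$ and $y=r^{\beta_2}$. Hence
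$$-\log y=\beta_2\bigl(x+(\tfrac12-\kappa)x^2\bigr)+O(x^3).$$
On the other hand, $z=x-kx^2+O(x^3)$, so Lemma 8 gives
$$-\log y=M\bigl(x+(\tfrac12-k-\nu_0/M)x^2\bigr)+O(x^3).$$
Thus $\nu_0/M=\kappa-k$ is an integer. So $S=\emptyset$ or $S=\mathbb Z$, and again $\nu=0$.

In both cases $S+k=S$. This proves Theorem 2. ∎

### 4.6. Proof of Corollary 3

Suppose $S+k\ne S$, so that $k\ge1$. We check the definition of a linked partition ideal in [CL, §2].

The set $\mathcal G(k,S,1)$ is closed under deleting parts. Any multiple $T>k$ of $M$ is a modulus for it, and only finitely many of its members have all parts at most $T$.

Cut a partition into blocks of parts lying in $(iT,(i+1)T]$. Since $T\ge k+1$, the gap condition constrains only single blocks and pairs of adjacent blocks, in a way independent of $i$. So $\mathcal G(k,S,1)$ is a linked partition ideal with all spans equal to one. By Theorem 2, its generating function does not have the form (2). ∎
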